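\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{Ex}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bh}{\mathbf h}
\newcommand{\bl}{\mathbf l}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}
\newcommand{\one}{\mathbf 1}
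\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\g}{\gamma}
\newcommand{\vep}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Almost Every Toric Orbit in the Affine Sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kontorovich and Lagarias found the minimal order of the number of prime factors in a random model for toric orbits, in which all factors at all times are independent. We remove both independence assumptions and replace the minimal order by an exact zero-one law. The law holds for squarefree polynomials along the integer parts of almost every real orbit of a mixing commutative semigroup of integer matrices, whenever the number of irreducible factors exceeds the rank. Otherwise almost every such orbit saturates. For integral orbits we determine, up to $O(1)$, the least number of prime factors in the first $\log H$ steps, for most base points of height $H$.
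\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $\cO\subset\Z^N$ be an orbit of a finitely generated group $\Gamma$ of rational matrices, let $f$ be an integer polynomial, and write $\Omega$ for the number of prime factors with multiplicity. One says that $(\cO,f)$ \emph{saturates} if, for some $R$, the points of $\cO$ with $\Omega(f(\bx))\le R$ are Zariski dense in $\cO$. Completing a program of Bourgain-Gamburd-Sarnak \cite{BGS}, Salehi Golsefidy-Sarnak \cite{SS} proved saturation, disregarding finitely many primes, when the identity component of the Zariski closure of $\Gamma$ has no toric quotient. Their appendix argues heuristically that saturation fails on a torus once $f$ has enough factors.

Kontorovich and Lagarias made this heuristic quantitative. For real $0<D<k$, define $\beta=\beta(k,D)\in(0,k)$ and $\tau=\tau(k,D)$ by
\begin{equation}\label{eq:beta}
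\beta\,\bigl(1+\log(k/\beta)\bigr)=k-D,\qquad \tau=\log(k/\beta).
\end{equation}
Their constants are $\beta_k=\beta(k,1)$; for instance $\beta_2=0.3733\ldots$.

\begin{thm}[\cite{KL}]\label{thm:KL}
Let $k\ge2$ and $C>1$. If the integers $x_{j,n}$, for $1\le j\le k$ and $n\ge1$, are independent and uniform in $[1,C^n]$, then almost surely
$$\liminf_{n\to\infty}\frac{\Omega(x_{1,n}\cdots x_{k,n})}{\log n}=\beta_k.$$
\end{thm}

This model assumes that the factors of $f$ are independent of one another, and that the points of the orbit are independent of one another. We dispense with both assumptions, allow any rank, and obtain an exact criterion in place of the leading term.

The closest earlier result on orbits that we know of is due to Harman \cite{Ha}. He decided when $\lfloor \alpha a_n\rfloor$ is prime infinitely often for almost all real $\alpha$. For $a_n=b^n$ this is the case of one linear factor, where saturation holds. For a single random point, Tenenbaum \cite{Te}, extending work of Goudout, bounded from above the joint local laws of the numbers of prime factors of several polynomials in one variable; see also Park-Sofos \cite{PS} on large deviations. Further heuristics for individual recurrences are given by Grantham-Granville \cite{GG}.

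\subsection{The Probabilistic Model}\

Throughout, $f\in\Z[x_1,\dots,x_N]$ is a non-zero integer multiple of $f_1\cdots f_k$, where $k\ge1$ and the $f_j$ are pairwise non-proportional integer polynomials, irreducible over $\Q$. Let $\N=\{0,1,2,\dots\}$, and put $|\bn|=\sum|n_i|$ for $\bn\in\Z^D$. To an arbitrary function $\psi:\N^D\to\R$ we attach the series
$$
S(\psi):=\sum_{\bn\in\N^D,\ |\bn|\ge2}\Pi\bigl(k\log|\bn|,\psi(\bn)\bigr),
\qquad\text{where}\quad
\Pi(\lambda,r):=e^{-\lambda}\sum_{0\le j\le r}\frac{\lambda^j}{j!}.
$$
We first remove the independence of the factors. Here $D=1$.

\begin{thm}\label{thm:model}
Let $k\ge2$ and $C>1$, and let $\bx_1,\bx_2,\dots$ be independent, with $\bx_n$ uniform in $[1,C^n]^N\cap\Z^N$. The probability that $\Omega(f(\bx_n))\le\psi(n)$ for infinitely many $n$ is $0$ if $S(\psi)<\infty$, and $1$ if $S(\psi)=\infty$.
\end{thm}

Theorem \ref{thm:KL} is the case $f=x_1\cdots x_k$, $\psi(n)=(\beta_k\pm\vep)\log n$.

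\subsection{The Toral Affine Sieve Conjecture for Almost All Orbits}\

Theorem \ref{thm:KL} was the basis for the following prediction.

\begin{conj}[\cite{KL}]\label{conj}
If $\g\in\GL_2(\Q)$ has distinct real eigenvalues, and $\cO=\{\g^n\bv_0:n\ge0\}$ is an infinite subset of $\Z^2$, then
$$\liminf_{(x,y)\in\cO}\frac{\Omega(xy)}{\log\log|xy|}\ge\beta_2.$$
\end{conj}

Let $A_1,\dots,A_D$ be commuting non-singular $N\times N$ integer matrices, and write $\g_\bn=A_1^{n_1}\cdots A_D^{n_D}$. Fix $\bs\in\R^N$. For a real base point $\bv\in\R^N$ put
$$\bx_\bn(\bv):=\lfloor\g_\bn\bv+\bs\rfloor\in\Z^N\qquad(\bn\in\N^D),$$
with integer parts taken in each coordinate. When $\bv\in\Z^N$ and $\bs=0$, this is the orbit of $\bv$ itself. We use the standard mixing condition:
\begin{equation}\label{eq:mix}
\text{for $\bn\in\Z^D\setminus\{0\}$, no eigenvalue of $\g_\bn$ is a root of unity.}
\end{equation}
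Let $\mu$ be Lebesgue measure on $\R^N$, or any probability measure whose Fourier transform satisfies
\begin{equation}\label{eq:decay}
|\widehat\mu(\xi)|\le C_\mu\|\xi\|^{-\alpha}\qquad\text{for some }0<\alpha<1.
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:orbit}
Assume \eqref{eq:mix}.
\begin{enumerate}
\item Let $k>D$, and let $\psi:\N^D\to\R$ be arbitrary. For $\mu$-almost every $\bv$, the inequality
$$\Omega\bigl(f(\bx_\bn(\bv))\bigr)\le\psi(\bn)$$
has finitely many solutions $\bn$ if $S(\psi)<\infty$, and infinitely many if $S(\psi)=\infty$.
\item Let $k\le D$. There is an $R$ such that, for $\mu$-almost every $\bv$, one has $\Omega(f(\bx_\bn(\bv)))\le R$ for infinitely many $\bn$.
\end{enumerate}
\end{thm}

\begin{rmk}
If all $A_i\in\GL_N(\Z)$, the same holds for the group orbit, indexed by $\Z^D$: apply the theorem to each orthant. For groups, and for semigroups of rank one, \eqref{eq:mix} is necessary if the conclusion is to hold for all $f$. Indeed, if it fails, some $\g_\bh$ with $\bh\ne0$ preserves a non-zero integer linear form $\ell$. Then $f=\prod_{j\le k}(2\ell+2j-1)$ is non-zero and bounded on $\bx_{\bh}(\bv),\bx_{2\bh}(\bv),\dots$, for every $\bv$ and $k$.
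\end{rmk}

\begin{rmk}
In Conjecture \ref{conj}, leave aside the trivial case where $\bv_0$ is an eigenvector. Then $\cO$ spans a lattice which $\g$ maps into itself. In a basis of this lattice, $\g$ is an integer matrix and $xy$ is a product of two independent linear forms. So $D=1$, $k=2$, and \eqref{eq:mix} says that $\pm1$ are not eigenvalues of $\g$. Example \ref{ex:Mersenne} suggests that the conjecture itself needs some such restriction.
\end{rmk}

The next theorem concerns integral orbits and involves no rounding. It does not assume \eqref{eq:mix}.

\begin{thm}\label{thm:int}
Fix $0<\theta<k/D$, and let $\beta=\beta(k,\theta D)$, $\tau=\tau(k,\theta D)$. Put
\begin{gather*}
\Omega_H(\bv):=\min\bigl\{\Omega(f(\g_\bn\bv)):0\le n_1,\dots,n_D\le(\log H)^\theta\bigr\},\\
r_H:=\beta\log\log H+\frac{\log\log\log H}{2\tau}.
\end{gather*}
For every $\vep>0$ there is a $T$ such that, for all large $H$, the following hold for all but $\vep H^N$ points $\bv\in[1,H]^N\cap\Z^N$.
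\begin{enumerate}
\item $\Omega_H(\bv)\ge r_H-T$.
\item $\Omega_H(\bv)\le r_H+T$, provided that $\theta\le1$, all $A_i\in\GL_N(\Z)$, and $f_j\circ\g_\bh$ is not proportional to $f_j$ for any $j$ and any $\bh\in\Z^D\setminus\{0\}$.
\end{enumerate}
\end{thm}

We do not prove Conjecture \ref{conj} for a prescribed orbit. Theorem \ref{thm:orbit} omits a null set of base points, and Theorem \ref{thm:int} sees only an initial segment of each orbit. A proof for the pairs of Fibonacci and Lucas numbers, say, would give an example of non-saturation for a subgroup of $\GL_N(\Z)$. No such example was available in \cite{SS}, and we know of none.

\subsection{Consequences}\

Write $\log_j$ for the $j$-fold iterated logarithm. The first consequence gives the conjectured bound, with equality and two further terms, for almost every orbit.

\begin{cor}\label{cor:lil}
Assume \eqref{eq:mix} and $k>D$, and let $\beta,\tau$ be as in \eqref{eq:beta}. For $\mu$-almost every $\bv$, the points $\bx_\bn=\bx_\bn(\bv)$ satisfy
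$$\liminf_{|\bn|\to\infty}\frac{\Omega(f(\bx_\bn))}{\log\log|f(\bx_\bn)|}=\beta,$$
and more precisely
\begin{equation}\label{eq:lil}
\liminf_{|\bn|\to\infty}\frac{\Omega(f(\bx_\bn))-\beta\log|\bn|+\frac1{2\tau}\log_2|\bn|}{\log_3|\bn|}=-\frac1\tau.
\end{equation}
The same holds almost surely, with $D=1$, in the model of Theorem \ref{thm:model}.
\end{cor}

In particular the first ratio falls below $\beta$ infinitely often, a possibility raised in \cite[\S2.1]{KL}. The second consequence confirms the heuristic of \cite{SS} for almost every orbit and locates its threshold.

\begin{cor}\label{cor:sat}
Assume \eqref{eq:mix}. For $\mu$-almost every $\bv$, the set $\cO(\bv)=\{\bx_\bn(\bv):\bn\in\N^D\}$ is Zariski dense in affine $N$-space, and $(\cO(\bv),f)$ saturates if and only if $k\le D$.
\end{cor}

\subsection{Organization}\

Examples are collected in \S\ref{sec:ex}. The sieve estimates and the proof of Theorem \ref{thm:model} are in \S\ref{sec:model}. Theorem \ref{thm:orbit} is proved in \S\ref{sec:orbit}. The main difficulty there is that neighboring points of an orbit nearly determine each other, so that their prime factors cannot be decorrelated by mixing alone. Theorem \ref{thm:int} is proved in \S\ref{sec:int}, and the corollaries in \S\ref{sec:cor}.

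\subsection{Notation}\

We set $\Omega(-a)=\Omega(a)$, $\Omega(0)=\infty$ and $d=\deg f$. The letter $p$ denotes a prime, and $\|\cdot\|$ is the supremum norm. The density of a periodic set $E\subset\Z^N$ is $\dens E$, and the mean of a periodic function $\nu$ is $\overline\nu$. Implied constants may depend on the fixed data $f,A_i,\bs,\alpha,C,\theta$. Dependence on $C_\mu$ is always shown by a subscript $\mu$.

\section{Examples}\label{sec:ex}

\begin{Ex}
Let $u_{n+1}=u_n+u_{n-1}$, with initial values $u_0,u_1\in[1,H]$. This is the case $A_1=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, and we take $f=xy$. No non-trivial power of $A_1$ has a rational eigenvector, so both parts of Theorem \ref{thm:int} apply. For a proportion $1-\vep$ of the initial values,
$$\min_{n\le\log H}\Omega(u_nu_{n+1})=(0.3733\ldots)\log_2H+(0.2979\ldots)\log_3H+O_\vep(1).$$
The same formula holds for every hyperbolic matrix of infinite order in $\GL_2(\Z)$.
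\end{Ex}

\begin{Ex}
Let $A_1$ be an automorph of infinite order of an indefinite binary quadratic form $Q$. The real conic $Q=t$, $t\ne0$, has non-vanishing curvature. Smooth compactly supported densities on it therefore satisfy \eqref{eq:decay} with $\alpha=1/2$. Hence Corollary \ref{cor:lil} holds, with $f=xy$ and $\beta=\beta_2$, for almost every base point on the conic.
\end{Ex}

\begin{Ex}
Take $N=1$, $A_1=2$, $A_2=3$, and $x=\lfloor2^a3^bv\rfloor$. For almost every real $v$, the number $x(x+2)$ has boundedly many prime factors for infinitely many $(a,b)$, whereas
$$\liminf_{a+b\to\infty}\frac{\Omega(x(x+2)(x+6))}{\log(a+b)}=\beta(3,2)\approx0.304.$$
\end{Ex}

\begin{Ex}\label{ex:Mersenne}
For $\g=\left(\begin{smallmatrix}2&1\\0&1\end{smallmatrix}\right)$ and $\bv_0=(1,1)^t$, the orbit consists of the points $(2^n-1,1)^t$, and \eqref{eq:mix} fails. Read literally, Conjecture \ref{conj} would imply here that there are only finitely many Mersenne primes.
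\end{Ex}

\section{Proof of Theorem \ref{thm:model}}\label{sec:model}

\subsection{Analysis of the series}\

The function $t\mapsto t(1+\log(k/t))$ has derivative $\log(k/t)$, and increases from $0$ to $k$ on $(0,k)$. So \eqref{eq:beta} determines $\beta$.

\begin{lem}\label{lem:Poi}\
\begin{enumerate}
\item For $\lambda,a\ge0$ and all $r$, we have $e^{-a}\Pi(\lambda,r)\le\Pi(\lambda+a,r)\le\Pi(\lambda,r)$.
\item Fix a real $0<D<k$. For large $L$ and $|t|\le\sqrt L$,
$$\Pi(kL,\beta L+t)\asymp L^{-1/2}e^{-DL+\tau t}.$$
\item If $k>D$ and $S(\psi)=\infty$, then $S(\psi-R)=\infty$ for every constant $R$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by writing a Poisson variable of mean $\lambda+a$ as a sum of independent ones of means $\lambda$ and $a$.

If $r/\lambda$ stays in a compact subset of $(0,1)$, the sum defining $\Pi$ is comparable to its last term. Stirling's formula gives
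\begin{equation}\label{eq:Stir}
\Pi(\lambda,r)\asymp\lambda^{-1/2}\exp\bigl(r(1+\log(\lambda/r))-\lambda\bigr).
\end{equation}
For $\lambda=kL$ and $r=\beta L+t$ the exponent is $-DL+\tau t+O(t^2/L)$. This proves (2).

By \eqref{eq:Stir}, the terms of $S(\psi)$ with $\psi(\bn)\le\frac\beta2\log|\bn|$ are $O(|\bn|^{-D-c})$ for some $c>0$, so they have a finite sum. For $r\ge1$, comparing the last two terms gives $\Pi(\lambda,r)\le(1+\lambda/\lfloor r\rfloor)\Pi(\lambda,r-1)$. So for large $|\bn|$, each remaining term changes by a bounded factor when $\psi$ is replaced by $\psi-R$.
\end{proof}

\subsection{A sieve for hereditary sets}\

Fix $\kappa\ge1$ and integers $K\ge1$, $w\ge2\kappa$, and let $y>w$. For each $p\le y$ let $\sigma_p$ be a function on $\Z^N$, periodic modulo $p^K$, with a distinguished value $0$. Assume that
$$g_p:=\dens\{\sigma_p\ne0\}\le\kappa/p\qquad(w<p\le y).$$
By the Chinese remainder theorem, the $\sigma_p$ are independent with respect to density. Call $(\sigma_p(\bx))_{p\le y}$ the \emph{pattern} of $\bx$. Let $\cE$ be a family of patterns which is closed under changing any entry with $p>w$ to $0$. We then call the set $E$ of all $\bx$ with pattern in $\cE$ \emph{hereditary}.

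Say that a function has \emph{size} at most $Y$ if it can be written as a finite sum $\sum_ic_i\one_{\bx\equiv\ba_i\,(q_i)}$ with $\sum_i|c_i|q_i^{N+1}\le Y$.

The next lemma is a form of the Kubilius model (see \cite{Go} for that model in a general sieve setting), with an error which is relative, however rare the event. The splitting according to small prime factors in its proof goes back to Erd\H os \cite{Er}, and is also used in \cite{Te}.

\begin{lem}\label{lem:sieve}
For every $\vep>0$ there is $B=B(\vep,\kappa,K,w,N)$ with the following property. Every hereditary set $E$ admits functions $\nu^-\le\one_E\le\nu^+$ of size at most $y^B$ with $|\overline{\nu^\pm}-\dens E|\le\vep\dens E$.
\end{lem}

\begin{proof}
For a pattern $\rho$, let $b(\rho)$ be the density of the set of points with that pattern. Let $Q(\rho)$ be the product of the $p>w$ with $\rho_p\ne0$. For $z\le y$ put
$$U(\rho,z)=\{\bx:\sigma_p(\bx)=\rho_p\text{ whenever }p\le\max(w,z)\text{ or }p\mid Q(\rho)\}.$$
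Let $s\ge2$ be a large constant. We use the fundamental lemma of the sieve \cite[Fundamental Lemma 6.3]{IK} in the following form. Let $P$ be a product of distinct primes in $(w,y]$. There are weights $|\lambda^\pm_q|\le1$, supported on divisors $q\le y^s$ of $P$, such that $\sum_{q\mid a}\lambda_q^-\le\one_{a=1}\le\sum_{q\mid a}\lambda_q^+$ for all $a\mid P$, and
$$\sum_q\lambda_q^\pm\prod_{p\mid q}g_p=\bigl(1+O_\kappa(e^{-s})\bigr)\prod_{p\mid P}(1-g_p).$$
Apply this to the conditions $\sigma_p(\bx)=0$ with $w<p\le z$, $p\nmid Q(\rho)$. When $Q(\rho)\le y^s$, we obtain a minorant and a majorant of $\one_{U(\rho,z)}$, of size $y^{O(1)}$ and mean $(1+O_\kappa(e^{-s}))\dens U(\rho,z)$. There are $y^{O(1)}$ such patterns. These exponents depend only on $s,K,w,N$.

For $j\ge1$ let $z_j=y^{1/j}$. Let $\cE_j$ be the set of $\rho\in\cE$ for which $Q(\rho)$ exceeds $y^{s-1}$ and has no prime factor above $z_j$. It is empty unless $z_j>w$. We claim that
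\begin{equation}\label{eq:tail}
\sum_{\rho\in\cE_j}b(\rho)\ll_\kappa e^{-j(s-1)}\dens E.
\end{equation}
With $a=1/\log z_j$, the left side is at most
$$e^{-j(s-1)}\sum_{\rho\in\cE}b(\rho)\prod_{p\mid Q(\rho),\ p\le z_j}p^a.$$
Fix all entries of $\rho$ except $\rho_p$. If any value of $\rho_p$ is allowed by $\cE$, then $0$ is allowed. So the non-zero values carry at most a proportion $g_p$ of the allowed mass, and removing the weight $p^a$ costs at most a factor $1+g_p(p^a-1)$. Remove the weights one prime at a time. Since $\sum_{w<p\le z_j}g_p(p^a-1)\ll\kappa a\sum_{p\le z_j}(\log p)/p\ll\kappa$, we get \eqref{eq:tail}.

Suppose $\bx\in E$ has a pattern with $Q>y^s$. Change its non-zero entries to $0$, starting from the largest prime, until first $Q\le y^s$. This gives $\rho\in\cE$ with $y^{s-1}<Q(\rho)\le y^s$. If the largest prime factor of $Q(\rho)$ lies in $(z_{j+1},z_j]$, then $\rho\in\cE_j$ and $\bx\in U(\rho,z_{j+1})$. Therefore
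$$0\le\one_E-\sum_{\rho\in\cE,\ Q(\rho)\le y^s}\one_{U(\rho,y)}\le\sum_{j\ge1}\ \sum_{\rho\in\cE_j,\ Q(\rho)\le y^s}\one_{U(\rho,z_{j+1})}.$$
Mertens' theorem gives $\dens U(\rho,z_{j+1})\ll_\kappa(j+1)^\kappa b(\rho)$. By \eqref{eq:tail}, the right side has mean $O_\kappa(e^{-s}\dens E)$. Replace each $\one_U$ by its minorant or majorant, and take $s$ large in terms of $\vep$ and $\kappa$.
\end{proof}

\subsection{Analysis of the local densities}\

From now on $w$ is an integer exceeding $4d$, the absolute values of the coefficients of $f$, and all $|\det A_i|$. Thus $f$ has degree $d$ modulo every $p>w$, and
$$g(p):=\dens\{\bx:p\mid f(\bx)\}\le d/p\qquad(p>w).$$
We always use Lemma \ref{lem:sieve} with $\kappa=2d$. The following facts are standard.

\begin{lem}\label{lem:local}\
\begin{enumerate}
\item Let $F,F'\in\Z[x_1,\dots,x_N]$ be non-zero, of degree at most $d$, with coefficients bounded by $Y\ge2$. If they are coprime modulo $p$, then $\dens\{p\mid F,\ p\mid F'\}\le d^2/p^2$. If they are coprime over $\Q$, there is a positive integer $\Res(F,F')\le Y^{O(1)}$ such that they are coprime modulo every $p\nmid\Res(F,F')$.
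\item $\dens\{p^2\mid f\}\ll p^{-2}$.
\item $\sum_{p\le y}g(p)=k\log_2y+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In the first case the common zeros lie on a variety of codimension $2$ and degree at most $d^2$, which has at most $d^2p^{N-2}$ points over $\mathbb F_p$. In the second case, for each $i$ the ideal $(F,F')$ contains a non-zero integer polynomial $R_i$ not involving $x_i$. Namely, take $F$ or $F'$ if one of them does not involve $x_i$, and their resultant in $x_i$ otherwise. Choose a non-zero coefficient of each $R_i$, and let $\Res(F,F')$ be the absolute value of their product. Modulo a prime not dividing it, a common factor of $F,F'$ divides each $R_i\not\equiv0$, so it involves no variable.

(2) Choose $\ba\in\Z^N$ with $\partial_\ba f_j\ne0$ for all $j$. Then $f$ and $\partial_\ba f$ are coprime, so by (1) the singular zeros of $f$ modulo $p$ have density $O(p^{-2})$. A proportion $1/p$ of the lifts of a non-singular zero are zeros modulo $p^2$.

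(3) Let $\mathbb K_j$ be the field of definition of an absolutely irreducible factor of $f_j$, and let $a_j(p)$ count its primes of degree one above $p$. For large $p$, exactly $a_j(p)$ geometric components of $f_j=0$ are defined over $\mathbb F_p$. The Lang-Weil estimate \cite{LW} and (1) give $g(p)=\sum_ja_j(p)/p+O(p^{-3/2})$. Finally $\sum_{p\le y}a_j(p)/p=\log_2y+O(1)$, by the prime ideal theorem.
\end{proof}

For $K\ge2$, $y>w$ and real $r$, define
\begin{align*}
E(y,r)&:=\{\bx\in\Z^N:\text{at most $r$ primes in $(w,y]$ divide }f(\bx)\},\\
G(y,r)&:=\{\bx\in E(y,r):p^K\nmid f(\bx)\text{ for }p\le w,\ \ p^2\nmid f(\bx)\text{ for }w<p\le y\}.
\end{align*}
Both are hereditary, with $\sigma_p=\min(K,\operatorname{ord}_pf)$. They control $\Omega$ from both sides:
\begin{align}
\Omega(f(\bx))\le r\ &\Longrightarrow\ \bx\in E(y,r),\label{eq:E}\\
\bx\in G(y,r)\ &\Longrightarrow\ \Omega(f(\bx))\le r+Kw+\frac{\log|f(\bx)|}{\log y}.\label{eq:G}
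\end{align}

\begin{lem}\label{lem:dens}
Uniformly in $y>w$ and $r$, we have $\dens E(y,r)\asymp_w\Pi(k\log_2y,r)$. If $w\ge w_0(\vep)$ and $K\ge K_0(w,\vep)$, then $\dens G(y,r)\ge(1-\vep)\dens E(y,r)$.
\end{lem}

\begin{proof}
Put $\lambda_1=-\sum\log(1-g(p))$ and $\lambda_2=\sum g(p)/(1-g(p))$, summed over $w<p\le y$. Both equal $k\log_2y+O_w(1)$. The indicator of $p\mid f$ has the law of $\min(1,Z_p)$, where $Z_p$ is Poisson of mean $-\log(1-g(p))$. This gives the lower bound in
$$\Pi(\lambda_1,r)\le\dens E(y,r)\le e^{-\lambda_1}\sum_{0\le j\le r}\frac{\lambda_2^j}{j!}.$$
The upper bound follows by summing over the possible sets of prime divisors. Lemma \ref{lem:Poi}(1) now gives the first claim.

Write $E=E(y,r)$ and let $w<p\le y$. Fix the residues at all other primes. If membership in $E$ is then possible, it holds whenever $p\nmid f$, an event of density at least $1/2$. Hence
$$\dens(E\cap\{p^2\mid f\})\le2\dens\{p^2\mid f\}\dens E,$$
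and these terms sum to $O(w^{-1}\dens E)$. For $p\le w$ the condition $p^K\mid f$ is independent of $E$. Its density tends to $0$ as $K\to\infty$, since the zeros of $f$ in $\Z_p^N$ form a null set.
\end{proof}

Until the end of \S\ref{sec:orbit}, we fix $w,K,B$ so that Lemmas \ref{lem:sieve} and \ref{lem:dens} hold with $\vep=1/2$.

\subsection{Estimate for a single point}\

\begin{prop}\label{prop:single}
Let $\bx_\bn$, $\bn\in\N^D$, be random points of $\Z^N$ such that, for all $q$ and $\ba$,
\begin{equation}\label{eq:equi}
\bigl|\bP[\bx_\bn\equiv\ba\ (q)]-q^{-N}\bigr|\le C_0\,q\,e^{-c|\bn|}.
\end{equation}
Let $0<\eta\le c/(2B)$ and $y_\bn:=e^{\eta|\bn|}$. Then for all large $|\bn|$ and all $r$,
$$\bP[\bx_\bn\in G(y_\bn,r)]\asymp_\eta\bP[\bx_\bn\in E(y_\bn,r)]\asymp_\eta\Pi(k\log|\bn|,r).$$
The majorant $\nu^+$ of $E(y_\bn,r)$ has $\bE\,\nu^+(\bx_\bn)$ of the same order. The implied constants do not depend on $C_0$.
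\end{prop}

\begin{proof}
For $r<0$ everything vanishes. For $r\ge0$, Lemmas \ref{lem:dens} and \ref{lem:Poi}(1) show that both sets have density $\asymp_\eta\Pi(k\log|\bn|,r)\ge|\bn|^{-k}$. The functions of Lemma \ref{lem:sieve} satisfy $|\bE\,\nu^\pm(\bx_\bn)-\overline{\nu^\pm}|\le C_0e^{-c|\bn|/2}$, which is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}\

Here \eqref{eq:equi} holds with $c=\log C$; take $\eta=c/(2B)$. If $S(\psi)<\infty$, use \eqref{eq:E}, Proposition \ref{prop:single} and the first Borel-Cantelli lemma.

By \eqref{eq:G}, there is a constant $R$ such that $\bx_n\in G(y_n,r)$ implies $\Omega(f(\bx_n))\le r+R$. If $S(\psi)=\infty$, then $S(\psi-R)=\infty$ by Lemma \ref{lem:Poi}(3). The independent events $\bx_n\in G(y_n,\psi(n)-R)$ then have probabilities with divergent sum, so almost surely infinitely many of them occur.\qed

\section{Proof of Theorem \ref{thm:orbit}}\label{sec:orbit}

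Assume \eqref{eq:mix}. Lebesgue measure has the same null sets as a Gaussian, so we may suppose that $\bv$ is a random point whose law $\mu$ satisfies \eqref{eq:decay}.

\subsection{Equidistribution of two points}\

The two lemmas of this subsection are variants of the exponential $3$-mixing theorem of Gorodnik-Spatzier \cite{GS}. The link between mixing and unit equations is due to Schmidt-Ward \cite{SW}.

We use the following theorem of Gy\H ory-Yu \cite[Theorem 1]{GY}, in which $\hgt$ is the absolute logarithmic height. Let $\mathbb K$ be a number field, and $\Sigma$ a finite set of places containing the infinite ones. If $a,b\in\mathbb K^\times$ and $u,u'$ are $\Sigma$-units with $au+bu'=1$, then
\begin{equation}\label{eq:GY}
\max(\hgt u,\hgt u')\ll_{\mathbb K,\Sigma}\max(1,\hgt a,\hgt b).
\end{equation}
For $\bm,\bn\in\N^D$ put $\Delta=\Delta(\bm,\bn):=\min(|\bn|,|\bn-\bm|)$.

\begin{lem}\label{lem:dioph}
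Let $\xi,\xi'\in\Z^N$ with $\xi'\ne0$. Put $\zeta=\g_\bm^t\xi+\g_\bn^t\xi'$ and $Y=2+\max(\|\xi\|,\|\xi'\|,\|\zeta\|)$. Then $\Delta\ll\log Y$.
\end{lem}

\begin{proof}
Take a composition series $0=V_0\subset V_1\subset\cdots$ of $\Q^N$ as a module over the commutative algebra generated by the transposes $A_j^t$. Identify each $V_i/V_{i-1}$ with a number field $\mathbb K_i$, on which $\g_\bh^t$ acts as multiplication by an eigenvalue $\chi_i(\bh)$. The image in $\mathbb K_i$ of an integer vector $\ba\in V_i$ has height $O(\log(2+\|\ba\|))$.

The group $\chi_i(\Z^D)$ consists of $\Sigma$-units for a fixed $\Sigma$. By \eqref{eq:mix}, composing $\chi_i$ with the logarithmic embedding maps $\Z^D$ injectively into a lattice. Hence $\hgt\chi_i(\bh)\gg|\bh|$ for $\bh\in\Z^D$. Taking the least $i$ with $\xi'\in V_i$, we obtain in particular
\begin{equation}\label{eq:one}
|\bn|\ll\log(2+\|\xi'\|+\|\g_\bn^t\xi'\|).
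\end{equation}

Now take the least $i$ with $\xi,\xi'\in V_i$. The images $a,b,z\in\mathbb K_i$ of $\xi,\xi',\zeta$ have height $O(\log Y)$, and
$$a\chi_i(\bm)+b\chi_i(\bn)=z,\qquad(a,b)\ne(0,0).$$
If $a=0$, then $\chi_i(\bn)=z/b$, so $|\bn|\ll\log Y$. If $b=0$, then likewise $|\bm|\ll\log Y$; thus $\|\g_\bn^t\xi'\|\le Y^{O(1)}$, and \eqref{eq:one} applies. If $ab\ne0$ and $z=0$, then $\chi_i(\bn-\bm)=-a/b$, so $|\bn-\bm|\ll\log Y$. If $abz\ne0$, then \eqref{eq:GY} gives $|\bn|\ll\log Y$.
\end{proof}

A \emph{box} in $\R^N/\Z^N$ is a product of arcs.

\begin{lem}\label{lem:mix}
There is $c>0$, depending only on $\alpha$ and the $A_i$, such that for all integers $q\ge1$ and all boxes $\cB,\cB'$,
$$\bP[\g_\bm\bv/q\in\cB,\ \g_\bn\bv/q\in\cB']=\bP[\g_\bm\bv/q\in\cB]\vol\cB'+O_\mu(qe^{-c\Delta}).$$
\end{lem}

\begin{proof}
We may assume $\Delta$ is large. Write Lemma \ref{lem:dioph} as $Y\ge e^{c_0\Delta}$, and let $T=\lfloor e^{\alpha c_0\Delta/(4N)}\rfloor$. If $\|\xi\|,\|\xi'\|\le T$ and $\xi'\ne0$, then $\|\zeta\|\gg e^{c_0\Delta}$. Let $\phi,\phi'$ be the Fej\'er means of order $T$ of $\one_\cB,\one_{\cB'}$. They take values in $[0,1]$. Expanding them in Fourier series and applying \eqref{eq:decay} at the frequencies $\zeta/q$ gives
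$$\bE[\phi(\g_\bm\bv/q)\phi'(\g_\bn\bv/q)]-\bE[\phi(\g_\bm\bv/q)]\vol\cB'\ll_\mu T^{2N}qe^{-\alpha c_0\Delta}\le qe^{-\alpha c_0\Delta/2}.$$
We have $\phi=\one_\cB+O(T^{-1/2})$, except at points with a coordinate within $T^{-1/2}$ of an endpoint of the corresponding arc. The same holds for $\phi'$. Each coordinate of $\g_\bm\bv/q$ or $\g_\bn\bv/q$ has the form $\ba\cdot\bv/q$ with $\ba\in\Z^N\setminus\{0\}$. Majorize the indicator of a short arc by a multiple of a Fej\'er kernel of order $\asymp T^{1/2}$. The exceptional points are then seen to have probability
$$\ll_\mu T^{-1/2}\Bigl(1+\sum_{1\le j\le T^{1/2}}(q/j)^\alpha\Bigr)\ll qT^{-\alpha/2}.$$
The lemma follows.
\end{proof}

The condition $\bx_\bn(\bv)\equiv\ba\pmod q$ says that $\g_\bn\bv/q$ lies in a box of volume $q^{-N}$. Taking $\bm=0$ and $\cB$ the whole torus, we obtain \eqref{eq:equi}. So Proposition \ref{prop:single} applies to $\bx_\bn=\bx_\bn(\bv)$.

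\subsection{Local correlations}\

Let $L,L'$ be integer affine maps of $\Z^N$ which are invertible modulo every $p>w$. Call a prime $p>w$ \emph{bad} if $f\circ L$ and $f\circ L'$ have a non-constant common factor modulo $p$.

\begin{lem}\label{lem:corr}
For $E=E(y,r)$ and $E'=E(y,r')$, the set $L^{-1}E\cap L'^{-1}E'$ is hereditary. Its density is at most
$$\dens E\cdot\dens E'\cdot\exp\Bigl(\frac{4d^2}w+4d\sum_{p\le y,\ p\text{ bad}}\frac1p\Bigr),$$
and also at most $\dens E'$.
\end{lem}

\begin{proof}
For $p>w$ let $\sigma_p$ be the pair of indicators of $p\mid f\circ L$ and $p\mid f\circ L'$, with distinguished value $(0,0)$. Each indicator has mean $g=g(p)$, and the first and last claims follow.

Let $g^*$ be the density of the event that both indicators equal $1$. Fix the indicators at all other primes. The indicator of our set is then a product of two factors. The first is $0$, $1$ or $\one_{p\,\nmid\, f\circ L}$, and the second is $0$, $1$ or $\one_{p\,\nmid\, f\circ L'}$. Since
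$$1-2g+g^*\le(1+4g^*)(1-g)^2,$$
replacing the two indicators at $p$ by independent ones costs at most a factor $1+4g^*$. Do this for each $p$ in turn. We have $g^*\le d/p$ always, and $g^*\le d^2/p^2$ if $p$ is not bad.
\end{proof}

For two nearby points of an orbit, the rounding errors make bad primes rare. This is the content of the next lemma.

\begin{lem}\label{lem:round}
Let $\bm',\bn'\in\N^D$ satisfy $h:=|\bn'-\bm'|\ge1$, $|\bm'|\le h$ and $h/2\le|\bn'|\le h$. Fix $\mathbf e,\mathbf e'\in\{-1,0,1\}^N$. For $\bu$ uniform in $[0,1)^N$ put
$$\bb=\lfloor\g_{\bm'}\bu+\bs\rfloor+\mathbf e,\qquad\bb'=\lfloor\g_{\bn'}\bu+\bs\rfloor+\mathbf e',$$
and let $L\bt=\g_{\bm'}\bt+\bb$ and $L'\bt=\g_{\bn'}\bt+\bb'$. Let $\mathcal C$ be the event that $f\circ L$ and $f\circ L'$ are coprime over $\Q$. Then, for a constant $c_1>0$,
$$\bP[\text{not }\mathcal C]\ll e^{-c_1h},\qquad\bE\Bigl[\one_{\mathcal C}\exp\Bigl(4d\sum_{p\text{ bad}}\frac1p\Bigr)\Bigr]\ll1.$$
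\end{lem}

\begin{proof}
Whether $p$ is bad depends only on $\bb,\bb'$ modulo $p$. We claim that, for each $\bb$, it is bad for at most a proportion $d^2/p$ of the classes $\bb'$. The irreducible factors of $f\circ L'$ modulo $p$ are the $P(\g_{\bn'}\bt+\bb')$, with $P$ an irreducible factor of $f$ modulo $p$. Suppose two values of $\bb'$ make this polynomial proportional to a given irreducible factor of $f\circ L$. The two polynomials have the same terms of top degree, so they are equal. Hence the two values differ by a translation preserving $P$. Such translations form a proper subgroup of $\mathbb F_p^N$, because $0<\deg P<p$. There are at most $d^2$ pairs of factors, and the claim follows.

The law of $\bu$ satisfies \eqref{eq:decay}, and $\Delta(\bm',\bn')\ge h/2$. By Lemma \ref{lem:mix}, there is $c_2>0$ such that every $\Phi\ge0$ which is periodic modulo $q$ satisfies
\begin{equation}\label{eq:Phi}
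\bE\,\Phi(\bb,\bb')\le\max_{\ba}\ q^{-N}\sum_{\ba'\,(q)}\Phi(\ba,\ba')+O\bigl(q^{2N+1}e^{-c_2h}\max\Phi\bigr).
\end{equation}

If $\mathcal C$ fails, every $p>w$ is bad. Indeed $f\circ L$ keeps its degree modulo $p$, and hence so does each of its integer factors. For large $h$, apply \eqref{eq:Phi} to the indicator that one prime $p\asymp e^{c_2h/(2N+2)}$ is bad. This gives the first estimate, which is trivial for bounded $h$.

If $\mathcal C$ holds, there are $O(h)$ bad primes by Lemma \ref{lem:local}(1), as the coefficients are $e^{O(h)}$. The bad primes above $\sqrt h$ therefore contribute at most $\sum_{\sqrt h<p\le h}1/p+O(1)=O(1)$ to the sum. For the others apply \eqref{eq:Phi} with
$$\Phi=\prod_{p\le\sqrt h,\ p\text{ bad}}e^{4d/p}.$$
Both $q$ and $\max\Phi$ are $e^{O(\sqrt h)}$, so the error term is bounded. By the claim and the Chinese remainder theorem, the main term is at most $\prod_p(1+O(p^{-2}))\ll1$.
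\end{proof}

\subsection{Estimate for two points}\

Let $c$ be as in Lemma \ref{lem:mix}. Let $\Lambda\ge2$ be an integer bounding the operator norms of all the $A_i$. Fix
$$\vep_0:=\min\Bigl(\frac12,\frac c{4N\log\Lambda}\Bigr),\qquad\eta:=\frac{c\,\vep_0}{8B},\qquad y_\bn:=e^{\eta|\bn|}.$$
None of these depends on $C_\mu$ or $\psi$. Write $E_\bn=E(y_\bn,\psi(\bn))$ and $\pi_\bn=\Pi(k\log|\bn|,\psi(\bn))$.

\begin{prop}\label{prop:pair}
If $|\bn|\ge|\bm|$ and $|\bm|$ is large in terms of $\mu$, then
$$\bP[\bx_\bm\in E_\bm,\ \bx_\bn\in E_\bn]\ll\pi_\bm\pi_\bn+e^{-c_1|\bn-\bm|}\pi_\bn.$$
The implied constant does not depend on $C_\mu$ or $\psi$.
\end{prop}

\begin{proof}
We may assume $\psi(\bm),\psi(\bn)\ge0$. Then $\pi_\bm\pi_\bn\ge|\bn|^{-2k}$, so errors which are exponentially small in $|\bn|$ can be ignored, even if they depend on $\mu$. Put $h=|\bn-\bm|$. The case $h=0$ is Proposition \ref{prop:single}.

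\emph{Distant points: $h\ge\vep_0|\bn|$.} Let $\nu_\bm,\nu_\bn\ge0$ be the majorants of $E_\bm,E_\bn$ from Lemma \ref{lem:sieve}. Expand their product. A pair of classes with moduli $q,q'$ splits into $(qq')^N$ pairs of classes modulo $qq'$, and we apply Lemma \ref{lem:mix} to each. This bounds the probability by
$$\bE[\nu_\bm(\bx_\bm)\nu_\bn(\bx_\bn)]=\overline{\nu_\bn}\ \bE\,\nu_\bm(\bx_\bm)+O_\mu\bigl(y_\bn^{2B}e^{-c\vep_0|\bn|}\bigr)\ll\pi_\bm\pi_\bn.$$

\emph{Nearby points: $1\le h<\vep_0|\bn|$.} Let $\bl$ be the coordinatewise minimum of $\bm$ and $\bn$, and put $\bm'=\bm-\bl$, $\bn'=\bn-\bl$. Then $|\bm'|+|\bn'|=h$, $|\bn'|\ge h/2$, and $|\bm|\ge|\bl|\ge|\bn|/2$. Write $\g_\bl\bv=\bt+\bu$ with $\bt\in\Z^N$ and $\bu\in[0,1)^N$. Then
$$\bx_\bm=\g_{\bm'}\bt+\bb(\bu),\qquad\bx_\bn=\g_{\bn'}\bt+\bb'(\bu),$$
where $\bb(\bu)=\lfloor\g_{\bm'}\bu+\bs\rfloor$ and $\bb'(\bu)=\lfloor\g_{\bn'}\bu+\bs\rfloor$. Our event therefore implies $\bt\in W(\bb(\bu),\bb'(\bu))$, where
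$$W(\bb,\bb'):=\{\bt:\g_{\bm'}\bt+\bb\in E(y_\bm,\psi(\bm)),\ \ \g_{\bn'}\bt+\bb'\in E(y_\bm,\psi(\bn))\}.$$

Partition $[0,1)^N$ into half-open cubes of side $1/J$, where $J=\Lambda^h$. There are $J^N\le e^{c|\bn|/4}$ of them. The conditions that $\bu$ lie in a given cube and that $\bt\equiv\ba\pmod q$ together place $\g_\bl\bv/q$ in a box of volume $(qJ)^{-N}$. Apply Lemma \ref{lem:sieve} to $W(\bb,\bb')$, and Lemma \ref{lem:mix} to the pair $(0,\bl)$. For each cube and each fixed $\bb,\bb'$, this gives
$$\bP[\bu\in\text{cube},\ \bt\in W(\bb,\bb')]\le2J^{-N}\dens W(\bb,\bb')+O_\mu\bigl(y_\bm^Be^{-c|\bn|/2}\bigr).$$
Any two values of $(\bb(\bu),\bb'(\bu))$ on the same cube differ by an element of $\{-1,0,1\}^{2N}$. Sum over the cubes and over these values. Up to an exponentially small error, our probability is at most
$$2\sum_{\mathbf e,\mathbf e'\in\{-1,0,1\}^N}\int_{[0,1)^N}\dens W\bigl(\bb(\bu)+\mathbf e,\bb'(\bu)+\mathbf e'\bigr)\,d\bu.$$
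Since $|\bm|\asymp|\bn|$, the sets $E(y_\bm,\psi(\bm))$ and $E(y_\bm,\psi(\bn))$ have densities $\asymp\pi_\bm$ and $\asymp\pi_\bn$. Use the first bound of Lemma \ref{lem:corr} on the event $\mathcal C$, and the second off it. By Lemma \ref{lem:round}, each integral is $O(\pi_\bm\pi_\bn+e^{-c_1h}\pi_\bn)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:orbit}}\

The convergence case of (1) follows from \eqref{eq:E}, Proposition \ref{prop:single} and the first Borel-Cantelli lemma.

Now let $k$ be arbitrary and $S(\psi)=\infty$. Let $\mathcal W$ be the set of $\bv$ such that $\bx_\bn(\bv)\in G(y_\bn,\psi(\bn))$ for infinitely many $\bn$. We show that $\mu(\mathcal W)=1$.

For large $X_0$, let $Z$ count such $\bn$ with $X_0\le|\bn|\le X$, and let $S_X$ be the sum of $\pi_\bn$ over this range. Propositions \ref{prop:single} and \ref{prop:pair} give
$$\bE Z\gg S_X,\qquad\bE Z^2\ll S_X^2+S_X.$$
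By Cauchy-Schwarz, $\bP[Z>0]\ge(\bE Z)^2/\bE Z^2$. Letting $X\to\infty$ and then $X_0\to\infty$, we get $\mu(\mathcal W)\ge c_3>0$. Neither $c_3$ nor $\mathcal W$ depends on $C_\mu$. So this bound holds for every probability measure satisfying \eqref{eq:decay} with the same $\alpha$.

Suppose $\mu(\mathcal W)<1$, and take a compact set $\mathcal K$ disjoint from $\mathcal W$ with $\mu(\mathcal K)>0$. Choose a smooth compactly supported $0\le\phi\le1$, equal to $1$ on $\mathcal K$, with $\mu(\mathcal K)>(1-c_3)\int\phi\,d\mu$. The probability measure proportional to $\phi\mu$ gives $\mathcal W$ mass less than $c_3$. But it satisfies \eqref{eq:decay} with the same $\alpha$, because $\widehat{\phi\mu}=\widehat\phi*\widehat\mu$ and $\widehat\phi$ decays rapidly. This contradiction shows that $\mu(\mathcal W)=1$.

For every $\bv$ we have $\log|f(\bx_\bn(\bv))|\le d|\bn|\log\Lambda+O_\bv(1)$. Put $R=Kw+1+d(\log\Lambda)/\eta$, which does not depend on $\psi$. By \eqref{eq:G}, we have proved that if $S(\psi)=\infty$, then almost surely $\Omega(f(\bx_\bn))\le\psi(\bn)+R$ infinitely often.

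If $k>D$, apply this to $\psi-R$, as Lemma \ref{lem:Poi}(3) permits. This completes (1). If $k\le D$, apply it to $\psi=0$, for which $S(\psi)=\sum|\bn|^{-k}=\infty$. This proves (2).\qed

\begin{rmk}
An exceptional set is unavoidable in (1). Apply Proposition \ref{prop:single} to the uniform measure on any cube. It shows that the interior of $\{\bv:\bx_\bn(\bv)\in G(y_\bn,0)\}$ meets that cube for all large $|\bn|$. By Baire's theorem, $\liminf\Omega(f(\bx_\bn(\bv)))<\infty$ for a residual set of $\bv$, whatever the value of $k$.
\end{rmk}

\section{Proof of Theorem \ref{thm:int}}\label{sec:int}

Let $\bv$ be uniform in $[1,H]^N\cap\Z^N$. Put $L=\log_2H$ and $M=\lfloor(\log H)^\theta\rfloor$. Let $I=\{0,\dots,M\}^D$, so that $X:=\#I\asymp e^{\theta DL}$.

Every residue class contains $\bv$ with probability within $O(1/H)$ of its density. Given $\vep,w,K$, take $B\ge1$ from Lemma \ref{lem:sieve} and set $y=H^{1/(2B)}$. Every hereditary set $E$ then satisfies
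\begin{equation}\label{eq:box}
\bigl|\bP[\bv\in E]-\dens E\bigr|\le\vep\dens E+O(H^{-1/2}).
\end{equation}
By Lemma \ref{lem:dens}, and Lemma \ref{lem:Poi} with $\theta D$ in place of $D$, we have for fixed real $t$ and large $H$
\begin{equation}\label{eq:first}
X\dens E(y,r_H+t)\asymp_{w,B}e^{\tau t}.
\end{equation}

\subsection{Proof of the lower bound}\

Use \eqref{eq:box} with $\vep=1/2$ and any admissible $w,K$. The set $\{\bv\in\Z^N:\g_\bn\bv\in E(y,r)\}$ is hereditary. It has the same density as $E(y,r)$, since $\g_\bn$ is invertible modulo each $p>w$. By \eqref{eq:E}, \eqref{eq:box} and \eqref{eq:first},
$$\bP[\Omega_H(\bv)\le r_H-T]\ll e^{-\tau T}+XH^{-1/2}.$$
This proves (1).

\subsection{Bad primes on average}\

Assume the hypotheses of (2). There are now no rounding errors to average over, so we average over the group instead. The argument is modeled on the proof by Erd\H os-Tur\'an \cite{ET} that Romanoff's series \cite{Ro} converges.

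Call $p>w$ \emph{bad for} $\bh\in\Z^D$ if $f$ and $f\circ\g_\bh$ have a non-constant common factor modulo $p$. For $\bh=\bn-\bm$, these are the bad primes of Lemma \ref{lem:corr} for the maps $\g_\bm,\g_\bn$. Let $\cH$ be the set of $\bh$ for which $f$ and $f\circ\g_\bh$ are coprime over $\Q$. By hypothesis, for each $i,j$ at most one $\bh$ makes $f_i\circ\g_\bh$ proportional to $f_j$. So $\cH$ omits at most $k^2$ vectors.

\begin{lem}\label{lem:Rom}
If $w$ and $M$ are large in terms of $\vep$, then for all $\bm\in I$,
$$\frac1X\sum_{\bh\in(I-\bm)\cap\cH}\exp\Bigl(4d\sum_{p\text{ bad for }\bh}\frac1p\Bigr)\le1+\vep.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}(1), each $\bh$ in the sum has $O(M)$ bad primes. Those above $M^2$ contribute a factor $1+O(1/M)$, and we discard them.

For each $p>w$, list the irreducible factors of $f$ modulo $p$ as $P_{p,1},\dots,P_{p,d}$, with repetitions if necessary. Let $\cH_p^{ij}$ be the set of $\bh\in\Z^D$ for which $P_{p,i}\circ\g_\bh$ is proportional to $P_{p,j}$. If $p$ is bad for $\bh$, then $\bh$ lies in one of these $d^2$ sets. Choose $C_1=C_1(d)$ with $e^{4d^3/p}\le1+C_1/p$ for all $p$. By H\"older's inequality, it suffices to bound by $1+\vep/2$, for each $i,j$, the quantity
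\begin{equation}\label{eq:Rom}
\frac1X\sum_{\bh\in I-\bm}\ \prod_{\substack{w<p\le M^2\\ \bh\in\cH_p^{ij}}}\Bigl(1+\frac{C_1}p\Bigr)=\sum_q\frac{C_1^{\Omega(q)}}q\cdot\frac1X\#\Bigl((I-\bm)\cap\bigcap_{p\mid q}\cH_p^{ij}\Bigr).
\end{equation}
Here $q$ runs over squarefree products of primes in $(w,M^2]$.

For $\bh\ne0$ put $\mathcal R(\bh)=\prod_{l\le k}\Res(f_l,f_l\circ\g_\bh)$. By hypothesis this is defined, and it is a positive integer of size $e^{O(|\bh|)}$. Let $\ell(q)$ be the least $|\bh|>0$ with $q\mid\mathcal R(\bh)$, or $\infty$ if there is none. This does not depend on $w$.

If $\bh\ne\bh'$ both lie in $\cH_p^{ij}$, then $P_{p,i}\circ\g_{\bh-\bh'}$ is proportional to $P_{p,i}$. So for some $l$, the polynomial $P_{p,i}$ divides both $f_l$ and $f_l\circ\g_{\bh-\bh'}$ modulo $p$, and thus $p\mid\mathcal R(\bh-\bh')$. Distinct points of $\bigcap_{p\mid q}\cH_p^{ij}$ are therefore at distance at least $\ell(q)$. Counting along lines parallel to an axis, we see that they occupy a proportion at most $1/\ell(q)+1/M$ of $I-\bm$. Hence \eqref{eq:Rom} is at most
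$$1+O\Bigl(\frac{(\log M)^{C_1}}M\Bigr)+\sum_{q>w,\ q\text{ squarefree}}\frac{C_1^{\Omega(q)}}{q\,\ell(q)}.$$

It remains to see that the last series converges. Every $q$ with $\ell(q)\le x$ divides $\prod_{0<|\bh|\le x}\mathcal R(\bh)$, an integer with $O(x^{D+1})$ prime factors. By Mertens' theorem, the sum of $C_1^{\Omega(q)}/q$ over such squarefree $q$ is $O((\log2x)^{C_1})$. Summing over dyadic ranges of $\ell(q)$ proves convergence.
\end{proof}

\subsection{Proof of the upper bound}\

Let $\vep$ be small. Choose $w\ge4d^2/\vep$ large enough for Lemmas \ref{lem:dens} and \ref{lem:Rom}. Then choose $K$ as in Lemma \ref{lem:dens}, and $B,y$ as in \eqref{eq:box}. For a constant $t>0$ put $r=r_H+t$ and $\varpi=\dens E(y,r)$. Let $Z$ count the $\bn\in I$ with $\g_\bn\bv\in G(y,r)$.

Since $\g_\bn\in\GL_N(\Z)$, the set $\g_\bn^{-1}G(y,r)$ is hereditary, of density at least $(1-\vep)\varpi$. So \eqref{eq:box} gives
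$$\bE Z\ge(1-2\vep)X\varpi-o(1)\qquad(H\to\infty).$$
For the second moment, enlarge $G$ to $E$ and apply \eqref{eq:box} to the sets of Lemma \ref{lem:corr}. Lemma \ref{lem:Rom} handles the pairs with $\bn-\bm\in\cH$. There are at most $k^2X$ other pairs, each giving a set of density at most $\varpi$. Thus
$$\bE Z^2\le(1+O(\vep))(X\varpi)^2+2k^2X\varpi+o(1).$$
By \eqref{eq:first}, we can fix $t$ so that $X\varpi\ge1/\vep$ for all large $H$. Then
$$\bP[Z>0]\ge(\bE Z)^2/\bE Z^2\ge1-O(\vep).$$
As $\theta\le1$, we have $|f(\g_\bn\bv)|\le H^{O(1)}$ for $\bn\in I$. So if $Z>0$, then \eqref{eq:G} gives $\Omega_H(\bv)\le r_H+t+Kw+O(B)$. Rescaling $\vep$ completes the proof.\qed

\section{Proofs of Corollaries \ref{cor:lil} and \ref{cor:sat}}\label{sec:cor}

We first note a consequence of \eqref{eq:equi}. Let $P$ be a non-constant integer polynomial, and put $c_4=c/(2N+3)$. For large $|\bn|$ take a prime $p\asymp e^{2c_4|\bn|}$. Modulo $p$, the polynomial $P$ takes each value on a set of density $O_P(1/p)$. Hence
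$$\bP\bigl[|P(\bx_\bn)|\le e^{c_4|\bn|}\bigr]\ll_{P,C_0}e^{c_4|\bn|}/p+p^{N+1}e^{-c|\bn|}\ll e^{-c_4|\bn|}.$$
There are countably many $P$. So almost surely, for all of them,
\begin{equation}\label{eq:grow}
|P(\bx_\bn)|>e^{c_4|\bn|}\quad\text{for all but finitely many }\bn.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:lil}]
For large $|\bn|$ take
$$\psi(\bn)=\beta\log|\bn|-\frac1{2\tau}\log_2|\bn|-\frac a\tau\log_3|\bn|.$$
By Lemma \ref{lem:Poi}(2), the terms of $S(\psi)$ are $\asymp|\bn|^{-D}(\log|\bn|)^{-1}(\log_2|\bn|)^{-a}$. The series diverges for $a=1$ and converges for $a>1$. Theorem \ref{thm:orbit}, or Theorem \ref{thm:model} for the model, now gives \eqref{eq:lil}. By \eqref{eq:grow}, $\log\log|f(\bx_\bn)|=\log|\bn|+O(1)$ for large $|\bn|$, and the first formula follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sat}]
By \eqref{eq:grow}, almost surely every infinite set of indices $\bn$ gives a Zariski dense set of points $\bx_\bn$. So saturation is equivalent to $\liminf\Omega(f(\bx_\bn))<\infty$. This holds for $k\le D$ by Theorem \ref{thm:orbit}(2), and fails for $k>D$ by Corollary \ref{cor:lil}.
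\end{proof}

\end{document}
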